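# Extremal gluings of three-dimensional coloured blocks: tori, and universality classes beyond trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom and Lionni determined the coloured gluings of octahedra with the most edges, and Bonzom extended their theorem to all blocks bounded by a sphere. We solve the problem for all blocks bounded by a sphere or a torus. We find the exact maximum, classify the extremal gluings and count them. The only new phenomena come from $K_{3,3}$ and the Pappus graph. We then show that tree-like behaviour fails in higher genus. There is a block whose extremal gluings are counted by planar maps, with exponent $n^{-5/2}$, and another for which their generating function is not D-finite.

## 1. Introduction

### Definitions

A *3-graph* $X$ consists of $p=p(X)$ white vertices, $p$ black vertices, and three perfect matchings $\tau_1,\tau_2,\tau_3$ between them. The edges of $\tau_c$ have *colour* $c$. A *block* (or bubble) is a connected 3-graph. Write $\langle\sigma,\tau\rangle$ for the number of cycles in the union of two perfect matchings. The *genus* $g\ge0$ of a block is given by Euler's formula
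$$f:=\langle\tau_1,\tau_2\rangle+\langle\tau_1,\tau_3\rangle+\langle\tau_2,\tau_3\rangle=p+2-2g. \tag{1}$$
A block is dual to the cone over a triangulated surface of genus $g$. The octahedron corresponds to the cube graph.

A *gluing* $G=(X,\sigma)$ adds a fourth white–black perfect matching $\sigma$, whose edges are called *0-edges*. Its *faces* are the cycles of the three graphs $\sigma\cup\tau_c$, and $F(G)$ is their number. The dual three-dimensional triangulation has $f+F(G)$ edges. A gluing is *maximal* if it is connected and has the most faces among connected gluings of $X$. Let $\mu(X)$ be the largest number of faces of any gluing of $X$. A *rooted* gluing has a marked white vertex, or equivalently a marked 0-edge. Rooted gluings are counted up to isomorphism.

A *flip* exchanges the black ends of two 0-edges. To *join* two disjoint gluings is to flip one 0-edge of each; this loses three faces. So a maximal gluing $G$ of blocks $B_1,\dots,B_n$ satisfies
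$$F(G)\ \ge\ 3+\sum_{i=1}^n\bigl(\mu(B_i)-3\bigr). \tag{2}$$

### Previous results

- Bonzom and Lionni [BL] proved that (2) is an equality for octahedra, where it reads $F=5n+3$, and that the maximal gluings form a family of trees. They asked whether other universality classes occur in dimension three.
- Bonzom, Lionni and Rivasseau [BLR] treated the genus-one block $K_{3,3}$ and again found trees.
- Bonzom [B] proved equality in (2), and described the maximal gluings, when all blocks but at most one have genus zero. He suggested that his results should extend to tori.
- Carrozza, Chevrier and Lionni [CCL] proved that tree-like gluings are dominant for *compatible* blocks, those with $\mu=(3p+f)/2$. This does not cover all tori: the block $P$ below has $\mu=15<18$.
- The non-factorization theorem of Gurau, Joos and Sudakov [GJS] implies that (2) can be strict; see also [BK, CCL]. It does not determine the maximal gluings of many blocks.

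To my knowledge, every three-dimensional block whose maximal gluings have been counted belongs to the universality class of trees.

### New results

**Theorem 1.** *Equality holds in (2) whenever all blocks but at most one have genus at most one.*

By Wick's formula, it follows that connected rank-three trace invariants of genus at most one factorize at large $N$ for the complex Gaussian tensor. The genus-zero case is in [CCL].

To describe the maximal gluings we need *partial gluings* $Z$, in which $\sigma$ is a partial matching. Here $F(Z)$ counts closed faces only. The *boundary* $\partial Z$ is the 3-graph on the unmatched vertices with one $c$-edge for each path component of $\sigma\cup\tau_c$. A *mirror isomorphism* preserves edge colours and exchanges black and white. Two genus-one blocks, each isomorphic to its mirror image, play a special role.

- $K$ is $K_{3,3}$. Both vertex classes are $\mathbb Z_3$, and $\tau_c(x)=x+c$.
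- $P$ is the Pappus graph. Its white and black vertices are the triples in $\mathbb Z_3^3$ with sum $0$ and $1$ respectively, and $\tau_c$ adds $1$ to coordinate $c$.

We shall see that $\mu(K)=6$ and $\mu(P)=15$.

**Theorem 2.** *The maximal gluings of blocks of genus at most one are exactly the gluings obtained by repeated joins from the following* atoms:

1. *a gluing of a single block $B$ with $\mu(B)$ faces;*
2. *partial gluings $Z_1,Z_2$ of two genus-one blocks $B_1,B_2$, with $\partial Z_i\cong C\in\{K,P\}$ and $F(Z_i)=\mu(B_i)-\mu(C)$, matched to each other by a mirror isomorphism of their boundaries.*

*For a fixed block of genus at most one with $p\ge2$, let $u_n$ count the rooted maximal gluings of $n$ copies, with $u_0=1$. Let $\alpha_i$ count the rooted atoms with $i$ copies. Then $U=\sum u_nz^n$ satisfies*
$$U=1+\alpha_1zU^{p}+\alpha_2z^2U^{2p},$$
*and $u_n\sim c\,\rho^{-n}n^{-3/2}$ for some $c,\rho>0$.*

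Higher genus is very different. Let $W$ be a finite set of nonempty cyclic words in letters $a_1,\bar a_1,a_2,\bar a_2,\dots$. A *$W$-map* is a connected planar map with a letter on each half-edge, such that every edge carries a pair $\{a_i,\bar a_i\}$ and every vertex reads a word of $W$ counterclockwise. It is rooted by marking a half-edge.

**Theorem 3.** *Suppose that all words in $W$ have even length. There are an integer $p$ and blocks $B_w$, $w\in W$, with the following property. Whenever a $W$-map with $n_w$ vertices of each type $w$ exists, these maps are in bijection with the maximal gluings of $n_w$ copies of each $B_w$. The rooted gluings are exactly $p$ times as numerous as the rooted maps.*

This answers the question of [BL], already with a single block.

**Corollary 4.** *There is a block for which, for some integer $p$ and all $n\ge1$,*
$$u_n=4p\,\frac{3^n(2n)!}{n!\,(n+2)!}\sim\frac{4p}{\sqrt\pi}\,12^n n^{-5/2}.$$
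*There is another for which $u_n\sim c\,(4\pi)^n/(n\log n)^2$ and $U$ is not D-finite.*

*Proof.* First take $W=\{a\bar aa\bar a\}$. Every rooted 4-regular planar map has exactly two such labellings, one for each proper 2-colouring of its faces. There are $2\cdot3^n(2n)!/(n!\,(n+2)!)$ such maps with $n$ vertices [T].

Next take $W=\{aa\bar a\bar a\}$. The $W$-maps are the quartic planar Eulerian orientations with no alternating vertex. Bousquet-Mélou and Elvey Price [BE, Theorem 1.2 and the following remark] prove that those rooted at an outgoing half-edge number $2g_n$, where $g_n\sim(4\pi)^{n+2}/(16n^2\log^2n)$ and $\sum g_nz^n$ is not D-finite. Thus $u_n=4pg_n$. ∎

The blocks in Theorem 3 are built from random graphs and have large genus. I do not determine the least genus at which (2) can be strict.

**Sources of ideas.** Flips, contractions and the reduction of short cycles follow [B]. Related reductions, and the threshold of $3p/2$ faces, appear in the work of Xu and Sankoff on genome medians [XS]. The contrast between gluing a random block to itself and gluing it to its mirror image comes from [GJS].

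## 2. Tools

Let $\kappa$ denote the number of connected components, and put
$$\Phi(G)=F(G)-3\kappa(G),\qquad \nu(X)=\max_\sigma\Phi(X,\sigma).$$
Gluings attaining $\nu(X)$ are *optimal*. A *2-cut* is a pair of 0-edges whose removal disconnects a component. A *self-edge* is a 0-edge with both ends in the same block.

**Flips.** For each colour, a flip splits a face if the two edges lie on the same face, and merges two faces otherwise. No 0-edge is a bridge, so a join preserves $\Phi$. The flips that disconnect a component are the inverses of joins, and they are exactly the flips of 2-cuts. Therefore:

> **(F)** Flipping a 2-cut preserves $\Phi$. Flipping any other pair of 0-edges in one component changes $\Phi$ by $2j-3$, where $j$ is the number of faces they share.

In particular, $\nu$ is attained by a connected gluing, so maximal gluings have $\nu(X)+3$ faces. For a block, $\nu=\mu-3$. Clearly $\nu(X\sqcup H)\ge\nu(X)+\nu(H)$. Call a block $B$ *free* if
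$$\nu(B\sqcup H)=\nu(B)+\nu(H)\quad\text{for every 3-graph }H.$$

**Boundaries.** Let $Z$ be a partial gluing of $H$. Completing it by a gluing $\sigma$ of $\partial Z$ gives $F(Z)+F(\partial Z,\sigma)$ faces. If every component of $Z$ has an unmatched vertex, the result has at most $\kappa(\partial Z,\sigma)$ components. In that case
$$\nu(H)\ge F(Z)+\nu(\partial Z). \tag{3}$$

**Contractions.** For a white vertex $u$ and a black vertex $v$, form $X/uv$ by deleting $u$, $v$ and any edges between them, and then reconnecting the dangling edges colour by colour. If $u\in B_1$ and $v\in B_2$, the block $(B_1\sqcup B_2)/uv$ is a *sum* of $B_1$ and $B_2$. By (1), genus is additive under sums.

**Lemma 5.** *Let $B$ be a block.*

*(a) Suppose $B/uv$ is a free block and some optimal gluing of $B\sqcup H$ has the 0-edge $uv$. Then $\nu(B\sqcup H)=\nu(B)+\nu(H)$.*

*(b) If $B$ is a sum of $B_1$ and $B_2$, then $\nu(B)\ge\nu(B_1)+\nu(B_2)$. If both are free, so is $B$.*

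*(c) If $p(B)\ge3$, then either $B$ is a sum of two smaller blocks, or $B$ is simple and 3-connected. In the second case, if $u,v$ lie on a common bicoloured cycle, then $B/uv$ is a block of genus at most $g(B)$.*

*Proof.* (a) Let $j$ be the number of edges $uv$ in $B$. Contracting the 0-edge $uv$ removes $j$ faces and preserves $\kappa$. Hence $\nu(B)\ge j+\nu(B/uv)$ and $\nu(B\sqcup H)\le j+\nu(B/uv)+\nu(H)$.

(b) Gluings of $B\sqcup H$ correspond to gluings of $B_1\sqcup B_2\sqcup H$ containing $uv$, with the same $F$ and $\kappa$. Joining optimal gluings of $B_1$ and $B_2$ so as to create $uv$ proves the inequality. If both blocks are free, then $\nu(B\sqcup H)\le\nu(B_1)+\nu(B_2)+\nu(H)\le\nu(B)+\nu(H)$.

(c) Blocks have no bridges. By parity, the edges of a 2-edge cut have the same colour, and they leave each side from vertices of opposite colours. Given such a cut, move one of its endpoints from a side with at least four vertices to the other side. The new cut has one edge of each colour, and at least three vertices on each side. Shrinking either side to a vertex gives the two summands.

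If there is no 2-edge cut, the cubic graph $B$ is simple and 3-connected, so $B/uv$ is connected. For each pair of colours, contraction loses at most one bicoloured cycle. If $u,v$ are adjacent, two of the three counts are unchanged. If they are not, their common cycle splits in two. Either way $f$ drops by at most one while $p$ drops by one, and (1) applies. ∎

## 3. The maximum

Theorem 1 follows from the next proposition. Its assertion about small blocks is also used in Section 5.

**Proposition 6.** *Every block with $g\le1$ or $p\le6$ is free.*

*Proof.* Let $B$ be a smallest counterexample, and let $H$ be a smallest 3-graph with
$$\nu(B\sqcup H)>\nu(B)+\nu(H). \tag{4}$$
Let $G$ be a connected optimal gluing of $B\sqcup H$.

**Step 1: $B$ is simple and 3-connected.** The block with $p=1$, called the *dipole*, is free, because its 0-edges either coincide or form a 2-cut. If $p=2$, then $B$ has a double edge $uv$. By (F) some optimal gluing contains $uv$, and Lemma 5(a) contradicts (4). So $p\ge3$, and Lemma 5(b,c) shows that $B$ is simple and 3-connected. Lemma 5(a,c) then gives:

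> **(∗)** No optimal gluing of $B\sqcup H$ has a 0-edge joining two vertices on a bicoloured cycle of $B$.

**Step 2: $B$ has no 4-cycle.** Suppose $x_1x_2x_3x_4$ is one. Two opposite edges have the same colour, say $x_2x_3$ and $x_4x_1$. Let $e_i$ be the 0-edge at $x_i$. By (∗) these four edges are distinct.

Flip $e_1,e_2$ to obtain $G_1$, which has the 0-edge $x_1x_2$ and a second new 0-edge $e$. By (F) and (∗), $G_1$ is connected and $\Phi(G_1)=\Phi(G)-1$. In $G_1$ the edges $e_3,e_4$ share two faces, one through $x_3x_4$ and one through $x_3x_2x_1x_4$. They must form a 2-cut, since otherwise flipping them would give an optimal gluing violating (∗). Let $Z$ be the side of this cut not containing $B$.

If $e$ lies outside $Z$, then $\{e_3,e_4\}$ is already a 2-cut of $G$, and flipping it violates (∗). If $e$ lies in $Z$, then the edges leaving $Z$ in $G$ are exactly $e_1,\dots,e_4$. By bipartiteness, each of the three faces entering $Z$ along $e_1$ leaves along $e_2$ or $e_4$. So $e_1$ shares two faces with one of these edges, and flipping that pair violates (∗).

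Thus $B$ has girth at least six, and so $p\ge7$. By minimality, all blocks with $p\le6$ are free. Also $g(B)\le1$, so (1) gives $f\ge p$, while the girth gives $f\le p$. Hence every bicoloured cycle is a hexagon. Write $p=3m$; there are $m$ hexagons for each pair of colours. The gluing $\sigma=\tau_1$ shows that
$$\nu(B)\ge5m-3. \tag{5}$$

**Step 3: moving $H$ onto the vertices of $B$.** The 3-graph $H$ is nonempty. It has no free component, since deleting one would preserve (4). So each component of $H$ has at least 14 vertices.

Let $Z$ be $H$ together with the 0-edges of $G$ that have both ends in $H$. Replacing $Z$ by $\partial Z$ gives a connected gluing of $B\sqcup\partial Z$. By (3) and (4),
$$\nu(B\sqcup\partial Z)\ge\Phi(G)-F(Z)>\nu(B)+\nu(\partial Z).$$
Minimality of $H$ now shows that every vertex of $H$ is matched to a vertex of $B$.

Transport the edges of $H$ along this matching, and replace each self-edge of $B$ by a dipole. This defines a 3-graph $R=(\rho_1,\rho_2,\rho_3)$ on the vertices of $B$. It is the union of a mirror image of $H$ and some dipoles, so
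$$\nu(R)=\nu(H),\qquad F(G)=\sum_c\langle\tau_c,\rho_c\rangle .$$

**Step 4: counting components.** Put $k=\kappa(R\cup\tau_1)$, and $k_c=\kappa(R\cup\tau_1\cup\tau_c)$ for $c=2,3$. Using (5), and gluing $R$ by $\tau_1$, we get
$$\nu(B)+\nu(H)-\Phi(G)\ \ge\ 5m-3k+\sum_{c=2,3}\bigl(\langle\tau_1,\rho_c\rangle-\langle\tau_c,\rho_c\rangle\bigr). \tag{6}$$

We use submodularity: adding a set of edges to a graph lowers $\kappa$ at least as much as adding it to a supergraph on the same vertices.

Let $h_c=\kappa(\tau_1\cup\tau_c\cup\rho_c)$. Euler's formula for this 3-graph gives
$$m+\langle\tau_1,\rho_c\rangle+\langle\tau_c,\rho_c\rangle\le3m+2h_c.$$
Submodularity gives $\langle\tau_1,\rho_c\rangle-h_c\ge k-k_c$. Together these yield
$$\langle\tau_1,\rho_c\rangle-\langle\tau_c,\rho_c\rangle\ge2(k-k_c)-2m.$$
So the right side of (6) is at least $m+k-2(k_2+k_3)$. We bound $k_2+k_3$ in two ways.

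First, $B$ is connected, so submodularity gives $k-k_3\ge k_2-1$. Thus $k_2+k_3\le k+1$.

Second, each component of $R\cup\tau_1\cup\tau_c$ is a union of hexagons of colours $\{1,c\}$, and also a union of components of $R$. It cannot be a single hexagon, because that hexagon would be covered by dipoles, contrary to (∗). Some component has at least 14 vertices, hence at least three hexagons. Thus $2k_c+1\le m$, and $k_2+k_3\le m-1$.

Adding the two bounds gives $2(k_2+k_3)\le m+k$. So (6) is nonnegative, contradicting (4). ∎

## 4. The maximal gluings

In this section all blocks being glued have genus at most one. For a partial gluing $Z$, let $\nu(Z)$ be the sum of $\nu(B)$ over its blocks. By Theorem 1, a join is maximal if and only if both parts are.

### 4.1 Reflection

Let $Z$ be a connected partial gluing with $2q>0$ unmatched vertices. Matching it to its mirror image gives a connected gluing with $2F(Z)+3q$ faces. Theorem 1 therefore yields
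$$F(Z)\le\nu(Z)-\tfrac32(q-1). \tag{7}$$
In particular, every block of genus at most one has $\mu\ge\frac32(p+1)$.

**Lemma 7.** *Partition the blocks of a maximal gluing into two connected parts $Z,Z'$, with $2q$ edges between them. Then equality holds in (7) for both parts, and $\mu(\partial Z)\le\frac32(q+1)$. Every face uses zero or two of the $2q$ edges, so these edges define a mirror isomorphism $\partial Z\to\partial Z'$.*

*Proof.* At most $3q$ faces cross the cut. Hence
$$3+\nu(Z)+\nu(Z')\le F(Z)+F(Z')+3q\le3+\nu(Z)+\nu(Z'),$$
and equality holds throughout. Completing $Z$ on its own gives $F(Z)+\mu(\partial Z)\le\nu(Z)+3$, which is the bound on $\mu(\partial Z)$. ∎

We need two facts about a single block. First, the three gluings $\sigma=\tau_a$ have on average
$$p+\tfrac23(p+2-2g) \tag{8}$$
faces. Second, (F) gives:

> **(O)** If two $a$-edges lie on a common $ab$-cycle and a common $ac$-cycle, where $\{a,b,c\}=\{1,2,3\}$, then $\sigma=\tau_a$ is not optimal.

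**Lemma 8.** *Let $C$ be a nonempty 3-graph with $q$ white vertices whose components have genus at most one. Then $\mu(C)\le\frac32(q+1)$ if and only if $C$ is the dipole, $K$ or $P$.*

*Proof.* Assume the bound. By (7) applied to each component, $C$ is connected and $\mu(C)=\frac32(q+1)$. So $q$ is odd. By (8), either $q=1$, or $g=1$ and $q\le9$.

If $q=3$, then $f=3$, so $C$ has no double edge and $C=K$.

If $q=5$ or $7$, then rounding (8) up gives exactly $\mu(C)$. So some $\tau_a$ is optimal, and $\langle\tau_a,\tau_b\rangle+\langle\tau_a,\tau_c\rangle$ equals $4$ or $5$ respectively. The product of these two numbers is less than $q$, contradicting (O) by pigeonhole.

If $q=9$, all three $\tau_a$ are optimal, and there are three cycles for each pair of colours. By (O), any two cycles of different types share exactly one edge. Label each vertex by its three cycles. The white and black vertices then form two disjoint Latin squares of order three. Every such square is an affine plane in $\mathbb Z_3^3$, and disjoint planes are parallel. Hence $C=P$.

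Conversely, the dipole has $\mu=3$, and each of the six gluings of $K$ has five or six faces. For a gluing $\sigma$ of $P$, let $h_{ab}=\kappa(\sigma\cup\tau_a\cup\tau_b)\le3$. Summing Euler's formula over the three pairs of colours gives $F\le9+h_{12}+h_{13}+h_{23}$.

Suppose $F\ge16$. By symmetry we may assume $h_{12}=3$ and $h_{13}+h_{23}\ge4$. If $h_{13}\ge2$, then some $13$-hexagon is a component, and $\sigma=\tau_1$ on it. Likewise, if $h_{23}\ge2$, then $\sigma=\tau_2$ on some $23$-hexagon. These hexagons would meet, so the two cases exclude each other. Thus $h_{13}=3$ or $h_{23}=3$, which means $\sigma=\tau_1$ or $\sigma=\tau_2$. But then $F=15$. ∎

### 4.2 Branches at a block

A *branch* at a block $B$ of a connected gluing $G$ is either a component of $G-B$ or a self-edge of $B$. A branch $Z$ is attached to a set $V_Z$ of $2q_Z$ vertices of $B$, and these sets partition the vertices of $B$. Call $Z$ *large* if $q_Z>1$. For a self-edge put $F(Z)=\nu(Z)=0$.

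**Lemma 9.** *In a maximal gluing, each block $B$ has at most one large branch. If it has one, then $g(B)=1$ and the boundary of that branch is $K$ or $P$.*

*Proof.* Blocks with $p\le3$ have genus at most one. So Lemmas 7 and 8 show that $q_Z\ne2$, and that $q_Z=3$ implies $\partial Z=K$. This settles the case $p(B)\le2$. We use induction on $p=p(B)$ and apply Lemma 5(c).

*Case 1: $B$ is a sum of smaller blocks $B_1,B_2$.* We may assume $g(B_2)=0$. Replace $B$ by $B_1$, $B_2$ and a 0-edge between them. By Lemma 5(b), the resulting gluing is maximal. By induction $B_2$ has no large branch, so the branch containing $B_1$ is attached by a 2-cut. Flip this cut and keep the component containing $B_1$. It is maximal, and its large branches at $B_1$ are exactly the original large branches at $B$. Apply induction to $B_1$.

From now on $B$ is simple and 3-connected.

*Case 2: some $V_Z$ consists of two adjacent vertices $u,v$.* After flipping a 2-cut and discarding the detached part if necessary, $uv$ is a self-edge. Contract it. This loses one face, and $\nu(B)\ge1+\nu(B/uv)$, so the result is maximal. The large branches are unchanged, and induction applies by Lemma 5(c).

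*Case 3: neither of the above.* Let $r$ be the number of branches. If $r=1$, then Lemma 7 applied to $B$ and Lemma 8 give $B\in\{K,P\}$, and we are done. Suppose $r\ge2$.

Let $\delta_Z$ count the edges of $B$ leaving $V_Z$. It is even and at least $4$, and it equals $6$ when $q_Z=1$. By Lemma 7, the number of faces meeting $B$ is
$$M=F(G)-\sum_ZF(Z)=\mu(B)+\tfrac32(p-r).$$
If a face contains only one edge of $B$, then both ends of that edge lie in the same $V_Z$. So there are at most $3p-\frac12\sum\delta_Z$ such faces. Counting the $3p$ edges of $B$ by faces gives $2M\le6p-\frac12\sum\delta_Z$. Together with (8), this yields
$$\frac p3\ \le\ 2\mu(B)-3p\ \le\ \sum_Z\Bigl(3-\frac{\delta_Z}2\Bigr)\ \le\ \#\{\text{large branches}\}\ \le\ \frac p3 .$$

So equality holds throughout. In particular:

- all three gluings $\tau_a$ of $B$ are optimal;
- every branch has $q_Z=3$ and $\delta_Z=4$;
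- each of the seven edges inside $V_Z$ is the only edge of $B$ on its face.

These seven edges therefore form a colour-preserving copy of $\partial Z=K$ with two edges removed. Now $K$ has nine 4-cycles and each edge lies on four, so some 4-cycle survives. Its colours are $a,b,a,c$ with $b\ne c$. This contradicts (O). ∎

### 4.3 Proof of Theorem 2

The listed atoms attain the value in Theorem 1, and hence so do their joins. Conversely, a maximal gluing with a 2-cut is a join of two smaller maximal gluings. So let $G$ be maximal, with no 2-cut and at least two blocks. We show that it is an atom of type 2.

By Lemma 9, $G-B$ is connected for every block $B$, and has boundary $K$ or $P$. In particular, at least six 0-edges leave $B$. By Lemma 7, the partial gluing $B^\circ$ formed by $B$ and its self-edges also has boundary $K$ or $P$.

**Claim.** *If the blocks of $G-B$ are partitioned into connected parts $Y,Z$, then one part receives at most one edge from $B$.*

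Assume both parts are adjacent to $B$. Then Lemma 7 applies to each of $B^\circ,Y,Z$. Let $N$ be the number of 0-edges between different parts. The number of faces using such edges is
$$F(G)-F(B^\circ)-F(Y)-F(Z)=3+\tfrac32(N-3)=\tfrac12(3N-3).$$
Each of these faces uses $\ell\ge2$ of the $N$ edges, and $\sum\ell=3N$. Hence $\sum(\ell-2)=3$.

An edge of $\partial B^\circ$ with one end attached to $Y$ and the other to $Z$ lies on a face with $\ell\ge3$. By Lemma 7, distinct edges of $\partial B^\circ$ lie on distinct faces. So there are at most three such edges. In $K_{3,3}$ and in the Pappus graph, every cut with at most three edges isolates a single vertex. This proves the claim.

Fix $B$. Weight every other block by its number of edges to $B$; the total weight is at least six. Take a spanning tree $T$ on the blocks of $G-B$. By the claim, each edge of $T$ has exactly one side of weight at most one. Orient the edge away from that side, and let $B'$ be a sink. Then all components of $T-B'$ have weight at most one.

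The components of $G-B-B'$ also have weight at most one. Otherwise, by adding adjacent components of $T-B'$ one at a time, we could build a connected set of weight exactly two. Its complement in $G-B$ would be connected and have weight at least four, contradicting the claim.

Suppose $G-B-B'$ has a component $Y$. Since $G-B$ and $G-B'$ are connected, every such component is adjacent to $B'$ and has exactly one edge to $B$. Hence $Z=G-B'-Y$ is connected. At least five edges leaving $B$ avoid $Y$, and each goes either to $B'$ or to its own component of $G-B-B'$. So $Z$ receives at least five edges from $B'$. The claim at $B'$ now says that $Y$ receives only one. Thus $Y$ is attached by a 2-cut, a contradiction.

So $G$ has exactly two blocks, and Lemmas 7 and 9 show that it is an atom of type 2.

**Enumeration.** Start with a rooted atom. At each of its 0-edges, either do nothing or join a rooted maximal gluing along its root edge. Induction on the number of joins shows that every rooted maximal gluing arises this way.

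The data can be recovered from the result. The blocks of the root atom are those that no 2-cut separates from the root. The joined gluings are the components left after deleting these blocks, each closed by one edge. An atom with $i$ blocks has $ip$ edges of colour 0, which gives the equation for $U$.

Finally, $y=zU^p$ satisfies $y=z(1+\alpha_1y+\alpha_2y^2)^p$, with $\alpha_1>0$ and $p\ge2$. Singular inversion [FS, Theorem VI.6] gives a unique dominant square-root singularity for $y$, and hence for $U=1+\alpha_1y+\alpha_2y^2$. ∎

## 5. Planar maps as maximal gluings

We first construct blocks that can be glued efficiently only to their mirror images. They will serve as the half-edges of a map.

A *key* is a block with $p\ge15$ white vertices such that:

- **(A1)** every partial gluing with $s$ edges of colour 0 has at most $5s/4$ faces;
- **(A2)** at least seven edges leave every set of between $5$ and $2p-5$ vertices.

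By (A1) with $s=1$, a key is simple. With (A2), it is therefore 3-edge-connected.

**Lemma 10.** *For every $r$ and all large $p$, there are $r$ keys with $p$ white vertices, no two of which are isomorphic or mirror isomorphic.*

*Proof.* Choose $\tau_1,\tau_2,\tau_3$ independently and uniformly, and put $s_0=p^{4/5}$. We show that the result is a key with probability bounded away from zero. This suffices, since each equivalence class contains at most $2(p!)^2$ of the $(p!)^3$ triples.

Our graph is a random lift of the dipole. In such lifts, the numbers of cycles of fixed lengths converge jointly to independent Poisson variables [GJR]. So the girth is at least eight with probability bounded away from zero. All other events below have probability $1-o(1)$.

*Small sets.* The expected number of sets of $v\le2s_0$ vertices spanning at least $17v/16$ edges is at most
$$\binom{2p}{v}2^{3v}\Bigl(\frac{2v}p\Bigr)^{17v/16}\le\Bigl(32e\,(2v/p)^{1/16}\Bigr)^v.$$
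The sum over $v$ is $o(1)$. Assume that there are no such sets and that the girth is at least eight.

Then every subgraph on $v\le2s_0$ vertices has cycle rank $\beta\le v/8$. It is enough to check connected subgraphs. If $\beta=1$, use the girth. If $\beta\ge2$, use $\beta/2\le\beta-1<v/16$.

The faces of a partial gluing are independent in its cycle space, because they share no coloured edge. So $s\le s_0$ edges close at most $s+2s/8$ faces, as (A1) requires. Also, a set of $5\le v\le2s_0$ vertices spans at most $v-1+\lfloor v/8\rfloor$ edges. So at least $v+2-2\lfloor v/8\rfloor\ge7$ edges leave it.

*(A1) for $s>s_0$.* Fix a partial matching of size $s$, and expose $\tau_c$ at its white vertices one at a time. At step $i=0,\dots,s-1$, exactly one of the $p-i$ choices closes a face. So the number $F_c$ of closed faces of colour $c$ satisfies
$$\mathbb E\,p^{F_c}=\prod_{i=0}^{s-1}\frac{2p-1-i}{p-i}\le4^s.$$
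The inequality holds because the factors increase with $i$, and their product over all $i<p$ is $\binom{2p-1}p\le4^p$. By Markov's inequality, the expected number of partial matchings of size $s$ violating (A1) is at most
$$\binom ps\,p^s\,64^s\,p^{-5s/4}\le\bigl(64e\,p^{3/4}/s\bigr)^s.$$
The sum over $s>s_0$ is $o(1)$.

*(A2) for large sets.* By taking complements, it remains to treat sets with between $2s_0$ and $p$ vertices. Suppose such a set has $a$ white and $b$ black vertices, and at most six edges leave it. Then $|a-b|\le2$, and each $\tau_c$ maps some $t=a-6$ of its white vertices into the set.

For one colour, this has probability at most $\binom at\binom bt/\binom pt\le p^{14}/\binom pt$. For given $a$, there are at most $5p^{14}\binom pt^2$ candidate sets. So the expected number of violations is at most
$$\sum_{s_0-7\le t\le p/2}5p^{56}\Big/\binom pt=o(1).$$
Finally, (A2) and the girth condition imply connectedness. ∎

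A *mirror pair* is a gluing of two keys whose 0-edges form a mirror isomorphism between them. It has $3p$ faces.

**Lemma 11.** *A connected gluing $Y$ of $n$ keys, each with $p$ white vertices, satisfies*
$$F(Y)\le\tfrac32pn-n+2,$$
*with equality only for mirror pairs.*

*Proof.* Put $D=3pn-2F(Y)$. We must show that $D\ge2n-4$, and we use induction on $n$.

Call a 0-edge *crossing* if it joins different keys. A face not contained in one key has $\ell\ge2$ crossing edges, which cut it into $\ell$ segments. For a key $A$, let $s_A$ count its self-edges and $F_A$ the faces contained in it. Let $L_A$ count its segments that belong to faces with $\ell\ge3$. Since $\ell-2\ge\ell/3$ for those faces,
$$D=\sum_A(3s_A-2F_A)+\sum_{\text{crossing faces}}(\ell-2)\ \ge\ \sum_A\bigl(3s_A-2F_A+\tfrac13L_A\bigr). \tag{9}$$
By (A1) and integrality, $3s_A-2F_A\ge\min(s_A,2)$. This proves the lemma for $n=1$. It also does so for $n=2$, where $D=0$ means that there are no self-edges and every face has $\ell=2$.

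Let $n\ge3$. If every term on the right of (9) is at least $2$, we are done. Otherwise take a key $A$ whose term is smaller. There are two possibilities:

- $s_A=0$ and $L_A\le5$;
- $s_A=1$, the self-edge is parallel to an edge of $A$, and $L_A\le2$.

Label each vertex of $A$ by the key containing its 0-neighbour. An edge whose ends have distinct labels, both different from $A$, is a segment counted by $L_A$. So in both cases at most six edges of $A$ have ends with distinct labels.

There are thus at most seven label classes. By (A2), each has at most $4$ or at least $2p-4$ vertices. Since $2p>28$, some label $A'\ne A$ occurs at least $2p-4$ times. Hence at most eight 0-edges leave $A\cup A'$.

Let $Z$ be a component of $Y-A-A'$, and let $Z'$ be the rest of $Y$. Both are connected, and their boundaries have at most four white vertices each. The faces crossing between $Z$ and $Z'$ are those of a gluing of $\partial Z\sqcup\partial Z'$ in which every component contains at least two blocks. All these blocks are free by Proposition 6. So there are at most $\mu(\partial Z)+\mu(\partial Z')-3$ such faces.

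Completing $Z$ and $Z'$ separately therefore gives connected gluings $Y_1,Y_2$ with $F(Y)\le F(Y_1)+F(Y_2)-3$. By induction, $F(Y)\le\frac32pn-n+1$. ∎

### Proof of Theorem 3

**The blocks.** Use Lemma 10 to choose a key $A_i$ for each letter $a_i$, and mark one of its edges of colour 1. Assign the marked mirror image of $A_i$ to $\bar a_i$.

For a word $w$ of length $d$, take the keys of its letters in order. Let $u_jv_j$ be the marked edge of the $j$th key, with $u_j$ white. Replace these edges by edges $u_jv_{j+1}$ of colour 1, with indices modulo $d$. The result is the block $B_w$.

We record two rigidity properties.

First, a mirror isomorphism between keys that respects the marks exists exactly when their letters are $a_i$ and $\bar a_i$, and it is then unique. Indeed, both keys must come from the same $A_i$. An automorphism of the edge-coloured graph $A_i$ that fixes a vertex is the identity. So any other automorphism preserving the marked edge is an involution exchanging black and white. Used as a gluing of $A_i$, it would put at most two 0-edges on each face, giving at least $3p/2$ faces. This contradicts (A1).

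Second, the 2-edge cuts of $B_w$ are exactly the pairs of new edges. A 2-edge cut that splits a key would, together with the marked edge, form a 3-edge cut of that key. By parity its two edges would have colours 2 and 3, whereas the edges of a 2-edge cut have the same colour. Consequently $B_w$ determines its marked keys, their letters and their cyclic order. Isomorphisms between the blocks correspond exactly to rotations of the words.

**The upper bound.** Let $G$ be a connected gluing of $V$ such blocks, containing $h$ keys in all. Restore the marked edges and keep the 0-edges. This gives a gluing $G_0$ of $h$ keys, with $t$ components, say. By Lemma 11,
$$F(G_0)\le\tfrac32ph-h+2t. \tag{10}$$

Define two permutations of the keys. Let $\pi$ send a key to its successor in its block. To define $\varphi(j)$, leave $v_j$ along its 0-edge and follow the face of colour 1 in $G_0$ to the first marked edge; this is the marked edge of key $\varphi(j)$. Write $c(\cdot)$ for the number of cycles of a permutation. Only faces through marked edges differ between $G_0$ and $G$, so
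$$F(G)=F(G_0)-c(\varphi)+c(\pi\varphi).$$

Let $o$ be the number of orbits of the group generated by $\pi$ and $\varphi$. Since $c(\pi)=V$, Euler's formula gives
$$V+c(\varphi)+c(\pi\varphi)\le h+2o. \tag{11}$$
Within each component of $G_0$, link the cycles of $\varphi$ by a tree. This uses $c(\varphi)-t$ links in all. Since $G$ is connected, these links connect the $o$ orbits. Thus
$$o-1\le c(\varphi)-t. \tag{12}$$
Combining (10)–(12), we obtain
$$F(G)\le\tfrac32ph-V+2. \tag{13}$$

**Equality.** Suppose (13) is an equality, so that (10)–(12) are too. By Lemma 11, every component of $G_0$ is a mirror pair. A pair that respects the marks contributes a transposition to $\varphi$. Any other pair contributes two fixed points; say there are $b$ pairs of this second kind. Equality in (12) gives $o=b+1$.

Consider the connected multigraph whose vertices are the blocks and whose edges are the mirror pairs. Deleting the $b$ exceptional edges leaves $o=b+1$ components, so each of them is a bridge. But all degrees are even, because the words have even length, so there are no bridges. Hence $b=0$ and $o=1$.

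Therefore $\varphi$ is a fixed-point-free involution pairing each $a_i$ with an $\bar a_i$, and it determines all the 0-edges. The pair $(\pi,\varphi)$ is a connected map whose half-edges are the keys. Equality in (11) says that this map is planar, so it is a $W$-map.

Conversely, every $W$-map defines in this way a connected gluing with equality in (10)–(12). So whenever a $W$-map with the prescribed vertices exists, (13) is the maximum, and the maximal gluings are exactly the gluings of this form. By the two rigidity properties, the correspondence respects isomorphisms. A root of the gluing is a choice of a key, that is, of a half-edge, together with one of its $p$ white vertices. ∎
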